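\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\var{\mathrm{Var}}
\def\cov{\mathrm{Cov}}
\def\calf{\mathcal{F}}
\def\calk{\mathcal{K}}
\def\calt{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\begin{center}
\LARGE{Sharp Bounds and Optimal Testing Using Surrogate Information}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a surrogate marker is strong in only part of a population, a trial can measure the surrogate in that part and the primary outcome in the rest. Knowlton and Parast showed that a pooled quantity from such a trial bounds the treatment effect from below and vanishes when the effect does. They assume that surrogate strength carries over from a prior study, but their proofs do not use this. Measuring strength by the proportion of treatment effect explained, we find the exact set of treatment effects compatible with the data. It is an explicit interval, for vector surrogates and arbitrary covariates. Its lower end strictly exceeds the pooled quantity whenever the surrogate is imperfect, carries some effect, and overlaps between arms. We then show that the pooled test can be powerless against effects of size $o(n^{-1/4})$. We construct a test that detects effects on the $n^{-1/2}$ scale uniformly over alternatives, with the best possible constant for a scalar surrogate and finitely many strata. For a continuous covariate with no regularity conditions, we show that no such test exists and that the optimal rate under a density bound is $n^{-1/4}$.
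\end{abstract}

\section{Introduction}

Many trials have a primary outcome that is slow, costly or burdensome to obtain, and a surrogate marker that is not. If the surrogate has been validated in an earlier trial, one would like to measure it in place of the outcome in the next one (Prentice, 1989). Its strength is often summarized by the proportion of treatment effect explained, or PTE (Freedman et al., 1992; Wang and Taylor, 2002). This proportion can vary with patient characteristics (Parast et al., 2023b).

Parast et al.\ (2019, 2023a) test for an effect in a new study by passing the surrogate through the control-arm regression function of a prior study. Knowlton and Parast (2025), hereafter KP, extend this idea to populations in which the surrogate is strong only in a subgroup. Their procedure, efficient testing using surrogate information (ETSI), uses the surrogate inside the subgroup and the outcome outside it. Their main theorem relates the resulting pooled quantity $\Delta_P$ to the true effect $\Delta_B$:
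\begin{equation}\label{kp}
\Delta_P\le\Delta_B,\qquad\text{and}\qquad \Delta_B=0\ \Longrightarrow\ \Delta_P=0 .
\end{equation}

These statements guard against a false claim of benefit. They do not say whether $\Delta_P$ is the best available bound, how large $\Delta_B$ can be, or whether a real effect will be detected. Related work addresses different questions. Yin et al.\ (2020) give optimal criteria for excluding the surrogate paradox, and Obradovi\'c (2024) bounds long-term effects under monotonicity restrictions. Hsiao and Parast (2026) allow the regression functions to change between studies. Wang et al.\ (2025) transform the surrogate to improve power, and Liu et al.\ (2026) choose a transformation that is robust to the unknown dependence between potential outcomes. We know of no earlier result that gives the exact consequences of a PTE restriction in this design, or a power guarantee in terms of $\Delta_B$ over all alternatives.

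In this paper, we provide both. Theorem \ref{bounds} replaces (\ref{kp}) by sharp lower and upper bounds, and turns the implication into an equivalence. Theorem \ref{test} gives a test whose power is asymptotically at least that of a $z$-test based on an unbiased estimate of $\Delta_B$, although $\Delta_B$ is not identified. It also shows that this guarantee cannot be improved. Theorem \ref{limit} shows that the guarantee is impossible for unrestricted covariates. The gains come from KP's assumption that surrogacy is the same in the two studies, and we show that $\Delta_P$ cannot be improved without it.

Section \ref{setting} gives the setting and assumptions. Section \ref{procedure} presents the bounds and the test, Section \ref{design} treats study design, and Section \ref{example} works through an example. Section \ref{discussion} discusses limitations. Proofs are in Appendices A--C.

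\section{Setting and Assumptions}\label{setting}

\subsection{Notation and Setting}

Study A is a completed trial in which the surrogate and the outcome were both measured. It has been used to select a region $\Omega$ of the covariate space where the surrogate is strong. Study B enrolls $n$ independent patients with baseline covariates $W$. Treatment $G\in\{0,1\}$ is assigned by simple randomization with known probability $p\in(0,1)$. The outcome $Y$ takes values in $[0,1]$ and the surrogate $S$ in $\mathbb R^d$. With $\delta=1\{W\in\Omega\}$, we observe
\[
(W,\ G,\ \delta S,\ (1-\delta)Y).
\]
Write $Y^{(g)}$ and $S^{(g)}$ for the potential outcomes. The effect of interest is $\Delta_B=E(Y^{(1)}-Y^{(0)})$, and we test $H_0:\Delta_B=0$.

Let $V$ be a function of $W$ that determines $\delta$. It fixes the level at which the assumptions are imposed. Taking $V=\delta$ gives the pooled setting of KP, and taking $V=W$ gives the covariate-specific setting of Parast et al.\ (2023a). For a value $v$ of $V$ inside $\Omega$, let $F_g$ be the distribution of $S^{(g)}$ given $V=v$ in Study B, and let
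\[
\nu_g(s)=E(Y^{(g)}\mid S^{(g)}=s,V=v).
\]
We usually suppress $v$, take all functions to be jointly Borel, and write $F_gh=\int h\,dF_g$. Define
\[
\Delta=F_1\nu_1-F_0\nu_0,\qquad \theta=(F_1-F_0)\nu_0,\qquad \Delta_S=F_0(\nu_1-\nu_0).
\]
These are the treatment effect in stratum $v$, the effect predicted from the surrogate, and the residual effect. The PTE is $1-\Delta_S/\Delta$. This is the definition of Parast et al.\ (2023b), which KP use in their numerical work. With $\Delta_C=E\{(1-\delta)(Y^{(1)}-Y^{(0)})\}$, we have
\[
\Delta_B=\Delta_C+E\{\delta\Delta(V)\},\qquad \Delta_P=\Delta_C+E\{\delta\theta(V)\}.
\]

\subsection{Assumptions}

We order $\mathbb R^d$ coordinatewise, and call a Borel set an upper set if its indicator is nondecreasing. We keep the numbering of KP. Inside $\Omega$ we assume:
\begin{enumerate}
\item[] (C1) $\nu_0$ and $\nu_1$ are nondecreasing in $s$, with values in $[0,1]$;
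\item[] (C2) $F_1(A)\ge F_0(A)$ for every upper set $A$;
\item[] (C3) $\nu_1\ge\nu_0$;
\item[] (C4) $\nu_0$ is also the control-arm regression function of Study A, and Study A determines it wherever the surrogate can fall in Study B;
\item[] (C5) $(1-r_+)\Delta\le\Delta_S\le(1-r_-)\Delta$, for given functions $0\le r_-(v)\le r_+(v)\le1$.
\end{enumerate}
Outside $\Omega$ we assume:
\begin{enumerate}
\item[] (C7) $\Delta_C\ge0$.
\end{enumerate}
KP's condition (C6), that the surrogates are continuous with a common compact support, is needed only for the part of it absorbed into (C4).

Condition (C5) says that the PTE in Study B lies in $[r_-,r_+]$ whenever it is defined. KP state their (C5) in words, as sameness of surrogacy in the two studies. We read it as a statement about the PTE at the same level $V$ as the other conditions. Equality of the PTE corresponds to $r_-=r_+=R$, the value in Study A. The weaker requirement that the surrogate remains strong corresponds to $r_-=\kappa$ and $r_+=1$. The choice $r_-=0$, $r_+=1$ adds nothing to (C1)--(C3).

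\section{Proposed Testing Procedure}\label{procedure}

\subsection{The Pooled Testing Procedure}

ETSI replaces each unmeasured outcome by an estimate of $\nu_0(S)$ and applies a Wald test to the difference in arm means. Its power is therefore governed by $\Delta_P$. One might hope that a strong surrogate forces $\Delta_P$ to be at least a fixed fraction of $\Delta_B$. This is false.

\begin{proposition}\label{failure}
Fix $R\in(0,1)$. For every small $\epsilon>0$ there is a Study B distribution satisfying all of KP's conditions, with $\nu_0(s)=s/2$ and PTE equal to $R$, such that
\[
\Delta_B=\frac{\epsilon}{2(1-R)},\qquad 0<\Delta_P\le C_R\,\epsilon^2 .
\]
Along these distributions, the level-$\alpha$ ETSI test rejects with probability tending to $\alpha$ whenever $\Delta_B=o(n^{-1/4})$, even if it uses the true $\nu_0$.
\end{proposition}

\subsection{Proposed Bounds on the Treatment Effect}

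Let $A_t=\{s:\nu_0(s)>t\}$. For $q\ge0$ define
\[
J_-(q)=\int_0^1\sup_{A\supseteq A_t}(qF_0-F_1)(A\setminus A_t)\,dt,\qquad
J_+(q)=\int_0^1\sup_{A\supseteq A_t}(F_1-qF_0)(A\setminus A_t)\,dt,
\]
where the suprema run over upper sets. For scalar $S$, each supremum is a search over one threshold. Put
\begin{equation}\label{LU}
L=\sup_{0\le q<1}\frac{\theta-J_-(q)}{1-q(1-r_+)},\qquad
U=\inf_{q\ge0:\ q(1-r_-)<1}\frac{\theta+J_+(q)}{1-q(1-r_-)},
\end{equation}
and
\[
\Delta_L=\Delta_C+E\{\delta L(V)\},\qquad \Delta_U=\Delta_C+E\{\delta U(V)\}.
\]
None of these quantities involves an unmeasured outcome. The term $q=0$ in $L$ equals $\theta$, which is the bound of KP.

\begin{theorem}\label{bounds}
Fix the distribution of the observed Study B data, satisfying (C2) and (C7). Fix a function $\nu_0$ as in (C1) and (C4), and the functions $r_-$ and $r_+$.
\begin{enumerate}
\item[(a)] The values of $\Delta_B$ attained by distributions that agree with these and satisfy (C1)--(C5) are exactly those in $[\Delta_L,\Delta_U]$.
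\item[(b)] We have $\Delta_P\le\Delta_L$, with equality if $r_+\equiv1$. The inequality is strict if the strata in $\Omega$ with $r_+<1$, $\theta>0$ and $F_0\ll F_1$ have positive probability.
\item[(c)] If $r_->0$ and $\nu_0$ is strictly increasing, then $\Delta_B=0$ if and only if $\Delta_P=0$.
\item[(d)] In a stratum with $r_-=r_+=R>0$, both $L$ and $U$ lie within $(\chi/R)^{3/2}$ of $\theta/R$, where $\chi^2=\int(dF_1/dF_0-1)^2dF_0$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain (\ref{kp}) and show when it can be improved. Part (d) explains why optimal testing is possible. When the arms are close, $\theta$ is typically of order $\chi$, while the width of the interval is of smaller order. The effect is then identified to first order, and it equals $\theta/R$ rather than $\theta$.

\medskip
\noindent\textit{Remark 1.} The lower bound does not need a bounded outcome, provided that $\nu_0$ is bounded. Scale $\nu_0$ into $[0,1]$. Levels $t\ge1$ would contribute $\sup_A(qF_0-F_1)(A)$ to $J_-(q)$, and this is zero for $q\le1$ by (C2). Hence $L$ remains valid, and therefore sharp, for any integrable $\nu_1$.

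\medskip
\noindent\textit{Remark 2.} The lower bound can be estimated by substitution. Suppose that $|\widehat F_g(A)-F_g(A)|\le d_g$ for all upper sets, that $\widehat\nu_0$ is nondecreasing with values in $[0,1]$, and that $r_+,\widehat r_+\ge\kappa>0$. We show in Appendix A that
\begin{equation}\label{lip}
|\widehat L-L|\le\kappa^{-1}\{d_0+d_1+(F_0+F_1)|\widehat\nu_0-\nu_0|\}+\kappa^{-2}|\widehat r_+-r_+| .
\end{equation}

\subsection{Proposed Test}

We now assume that $\nu_0$ is strictly increasing and that $r_-\ge\kappa$ for a known $\kappa>0$. No condition is placed on $r_+$. For a function $f(s,v)$, let
\[
Z(f)=\delta f(S,V)+(1-\delta)Y,\qquad \xi=\frac{G-p}{p(1-p)},
\]
so that $E\{\xi Z(f)\}$ is the difference in arm means of $Z(f)$. Put $f_g=\nu_g/r_-$. Since $\Delta-\Delta_S=(F_1-F_0)\nu_1$, condition (C5) gives
\begin{equation}\label{key}
(F_1-F_0)f_1\ge\Delta,\qquad\text{with equality if } r_+=r_- .
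\end{equation}
Thus $f_1$ is the ideal score, but it is unknown. We use an estimate of $f_0$ in its place, and add two checks that detect when this substitution matters. We require:
\begin{enumerate}
\item[] (D1) $f_1$ belongs to a known class $\calf$ of functions with values in $[0,1/\kappa]$. For some $\gamma\in(0,2)$ and $C<\infty$, its covering numbers satisfy $\log N(u,\calf,L^2(Q))\le Cu^{-\gamma}$ for all $u>0$ and all probability measures $Q$.
\item[] (D2) The functions $\widehat f(s,v)$ and $\widehat m(w)$ take values in $[0,1/\kappa]$ and are independent of the $n$ patients. For some nonrandom $m$ with values in $[0,1/\kappa]$,
\[
E\{\delta(\widehat f-f_0)^2\}=o_p\{(\log n)^{-2}\},\qquad E(\widehat m-m)^2=o_p(1),
\]
where the expectations are over a new Study B patient.
\end{enumerate}

\emph{Condition (D1) holds automatically in the setting of KP.} More generally, if $S$ is scalar and $V$ takes finitely many values, we take $\calf$ to be all functions with values in $[0,1/\kappa]$ that are nondecreasing in $s$, and $\gamma=1$. Condition (D1) also holds if $(S,V)$ lies in a cube in $\mathbb R^k$ and $f_1$ lies in a H\"older ball of smoothness greater than $k/2$. See van der Vaart and Wellner (1996, Theorems 2.7.5 and 2.7.1). We assume throughout that suprema over $\calf$ are measurable.

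In (D2), $\widehat f$ is built from Study A and need not be monotone. A logarithmic rate suffices, so Study A may be much smaller than Study B. The function $\widehat m$ is a covariate adjustment. It may be set to zero, or fitted on $o(n)$ additional Study B patients.

Define
\[
\widehat\Delta=n^{-1}\sum_{i=1}^n\xi_i\{Z_i(\widehat f)-\widehat m(W_i)\},\qquad \calt=\sqrt n\,\widehat\Delta/\widehat\sigma,
\]
where $\widehat\sigma^2$ is the sample variance of the summands. For the checks, let
\[
H(h)=n^{-1/2}\sum_i\xi_i\delta_ih(S_i,V_i),\qquad \|h\|_n^2=n^{-1}\sum_i\delta_ih(S_i,V_i)^2,
\]
and
\[
M_1=\sup\{|H(f-\widehat f)|:f\in\calf,\ \|f-\widehat f\|_n\le1/\log n\},\qquad M_2=\sup_{f\in\calf}|H(f)|,
\]
with $\sup\emptyset=0$. Let $c_j$ be the $1-1/n$ quantile of $M_j$ when the $G_i$ are redrawn as independent Bernoulli$(p)$ variables and everything else is held fixed. We say that an \emph{alarm} occurs if $M_1>c_1$ or $M_2>c_2$. The proposed test rejects $H_0$ if an alarm occurs or if $\calt>z_\alpha=\Phi^{-1}(1-\alpha)$.

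\begin{theorem}\label{test}
Fix $p$, $\kappa$ and $\calf$, and let the distribution of Study B vary arbitrarily with $n$.
\begin{enumerate}
\item[(a)] Suppose that (C1)--(C3) and (C7) hold and $\Delta_B=0$. For any bounded $\widehat f$ and $\widehat m$ independent of the $n$ patients, an alarm has probability at most $2/n$. If these functions are uniformly bounded and the conditional variance of the summands of $\widehat\Delta$ stays bounded away from zero, the rejection probability tends to $\alpha$.
\item[(b)] Suppose that (C1)--(C5), (C7), (D1) and (D2) hold, and that $\sigma^2=\var[\xi\{Z(f_0)-m(W)\}]$ stays bounded away from zero. Then
\begin{equation}\label{power}
P(\text{reject }H_0)\ge\Phi\left(\sqrt n\,\Delta_B/\sigma-z_\alpha\right)-o(1).
\end{equation}
If also $r_+=r_-$, then
\[
P\left(\text{no alarm and }|\widehat\Delta-\Delta_B|>z_{\alpha/2}\,\widehat\sigma/\sqrt n\right)\le\alpha+o(1).
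\]
\item[(c)] Let $S$ be scalar and let $V$ take finitely many values. Let $P^\circ$ be a null distribution under which $(W,\delta S,(1-\delta)Y)$ is independent of $G$. Take $m=E^\circ\{Z(f_0)\mid W\}$, and suppose that the corresponding $\sigma=\sigma_\circ$ is positive. For every $h>0$ there are distributions $P_n$ satisfying (C1)--(C5) and (C7), with the same $\nu_0$ and $r_\pm$, such that $\sqrt n\,\Delta_B\to h$ and $\sigma\to\sigma_\circ$. Every sequence of tests with asymptotic level $\alpha$ under $P^\circ$ satisfies
\[
\limsup_n P_n(\text{reject }H_0)\le\Phi(h/\sigma_\circ-z_\alpha),
\]
even if the tests know $\nu_0$ and $r_\pm$.
\end{enumerate}
\end{theorem}

Because the distribution may change with $n$, (\ref{power}) is a uniform guarantee. In particular, the test detects the alternatives of Proposition \ref{failure} as soon as $\sqrt n\,\Delta_B\to\infty$. Part (c) shows that no test has a better guarantee.

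\medskip
\noindent\textit{Remark 3.} Several ingredients of the test have precedents. Parast et al.\ (2019) use the PTE to link a surrogate-based effect to the primary effect when planning a study. Parast et al.\ (2023a) use covariate adjustment, and observe that the null forces the surrogate to have the same distribution in both arms. Adding a component that rarely fires under the null is the power enhancement idea of Fan et al.\ (2015).

\subsection{Unrestricted Covariates}

Theorem \ref{bounds} allows any $V$, so it is natural to ask whether (D1) can be dropped from Theorem \ref{test}. It cannot, even if Study A is known exactly.

\begin{theorem}\label{limit}
Fix $R\in(0,1)$, $\Lambda\ge2$, and $\alpha,\beta>0$ with $\alpha+\beta<1$. Consider all distributions satisfying (C1)--(C5) with $\delta\equiv1$, $V=W$ uniform on $[0,1]$, $S\in[0,1]$, $\nu_0(s,w)=s/2$ and $r_-=r_+=R$, in which each $F_0$ has a density bounded by $\Lambda$. There are constants $c,C>0$, depending only on $(\alpha,\beta,p,R)$, such that for every $n$:
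\begin{enumerate}
\item[(a)] some level-$\alpha$ test has power at least $1-\beta$ whenever $\Delta_B\ge C(\Lambda^2/n)^{1/4}$;
\item[(b)] no level-$\alpha$ test has power at least $1-\beta$ against every distribution with $\Delta_B\ge c\min\{1,(\Lambda^2/n)^{1/4}\}$.
\end{enumerate}
\end{theorem}

The proof of (a) applies to any covariate and any strictly increasing $\nu_0$. Taking $\Lambda\ge\sqrt n$ in (b) shows that, without a density bound, even an effect of fixed size cannot be detected uniformly.

\section{Study Design}\label{design}

Suppose that Study B should have power $1-\beta$ against a small effect $\Psi$. By (\ref{power}), the sample size
\[
n=(z_\alpha+z_\beta)^2\sigma^2/\Psi^2
\]
suffices asymptotically for every alternative with $\Delta_B\ge\Psi$ whose $\sigma$ does not exceed the planning value. In the setting of Theorem \ref{test}(c), no test can manage with asymptotically fewer patients, and the planning value is given by
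\begin{equation}\label{sigma}
p(1-p)\sigma_\circ^2=E\left[\delta\,\frac{\var\{\nu_0(S,V)\mid W\}}{r_-(V)^2}+(1-\delta)\var(Y\mid W)\right].
\end{equation}
KP's sample size formula requires a further assumption, their (C8), on how the effect divides between $\Omega$ and its complement. Ours holds for every division.

Expression (\ref{sigma}) also guides the choice of $\Omega$. Among strata where (C1)--(C5) are credible, switching a stratum from outcome to surrogate measurement replaces the second term by the first. The cost in power therefore depends on the two variances as well as on the PTE. When the first term is smaller, the surrogate is both cheaper and more powerful.

\section{Example}\label{example}

Take a single stratum with $\delta\equiv1$ and $r_-=r_+=R$. Let $F_0$ be uniform on $[0,1]$, let $F_1$ have density $1/2+s$, and let $\nu_0(s)=s$. Then $\Delta_P=1/12$.

Among functions $\nu_1$ with a given $\Delta_S$, the smallest effect comes from $\max(s,c)$ and the largest from $s+(1-s)1\{s>1-u\}$. Indeed, any competitor differs from each of these by a function that has $F_0$-mean zero and changes sign once, and $dF_1/dF_0$ is increasing. For $1/2\le R<1$, imposing (C5) gives
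\[
\Delta_L=\frac{c^2}{2(1-R)},\qquad \Delta_U=\frac{u^2}{2(1-R)},
\]
where $c$ and $u$ are the unique roots in $[0,1]$ of
\[
6c^2=(1-R)(1+3c^2+2c^3),\qquad 6u^2=(1-R)(1+9u^2-4u^3).
\]
Table \ref{tab} gives the values. At $R=0.7$, the lower bound rises by about 21\%, and the effect is confined to a short interval.

\begin{table}[h]
\caption{The pooled quantity and the sharp bounds in the example.}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$R$&$\Delta_P$&$\Delta_L$&$\Delta_U$\\ \hline
0.5&0.083&0.120&0.207\\
0.7&0.083&0.101&0.137\\
0.9&0.083&0.088&0.097\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Discussion}\label{discussion}

We have determined what a trial with selective surrogate measurement reveals about the treatment effect, and how well it can test for one. The two halves of (C5) play different roles. An upper limit on the PTE raises the lower bound on the effect. A lower limit tightens the upper bound and yields the power guarantee. Neither can be checked in Study B. The level of our test does not depend on them, and $r_\pm$ can be varied as sensitivity parameters.

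Several limitations remain. The optimality in Theorem \ref{test} concerns the worst case for a given $\Delta_B$, and ETSI may be more powerful against particular alternatives. The test assumes a bounded outcome, and its power guarantee is asymptotic; we have not studied it by simulation. The optimal constant is proved only for a scalar surrogate and finitely many strata. Finally, we do not know the weakest regularity in a continuous covariate that permits the $n^{-1/2}$ rate.

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Fan, J., Liao, Y., and Yao, J. (2015). Power enhancement in high-dimensional cross-sectional tests. \textit{Econometrica} 83, 1497--1541.

Freedman, L. S., Graubard, B. I., and Schatzkin, A. (1992). Statistical validation of intermediate endpoints for chronic diseases. \textit{Statistics in Medicine} 11, 167--178.

Hsiao, E. and Parast, L. (2026). A functional-class meta-analytic framework for quantifying surrogate resilience. arXiv:2604.21020.

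Knowlton, R. and Parast, L. (2025). Efficient testing using surrogate information. arXiv:2504.15273.

Liu, M., Jiang, T., Zhan, K., Zhang, Z., and Wang, X. (2026). A distributionally robust framework for safe and generalizable utilization of surrogate markers. arXiv:2611.18970.

Obradovi\'c, F. (2024). Identification of long-term treatment effects via temporal links, observational, and experimental data. arXiv:2411.04380.

Parast, L., Cai, T., and Tian, L. (2019). Using a surrogate marker for early testing of a treatment effect. \textit{Biometrics} 75, 1253--1263.

Parast, L., Cai, T., and Tian, L. (2023a). Using a surrogate with heterogeneous utility to test for a treatment effect. \textit{Statistics in Medicine} 42, 68--88.

Parast, L., Cai, T., and Tian, L. (2023b). Testing for heterogeneity in the utility of a surrogate marker. \textit{Biometrics} 79, 799--810.

Prentice, R. L. (1989). Surrogate endpoints in clinical trials: definition and operational criteria. \textit{Statistics in Medicine} 8, 431--440.

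Sion, M. (1958). On general minimax theorems. \textit{Pacific Journal of Mathematics} 8, 171--176.

Strassen, V. (1965). The existence of probability measures with given marginals. \textit{Annals of Mathematical Statistics} 36, 423--439.

van der Vaart, A. W. and Wellner, J. A. (1996). \textit{Weak Convergence and Empirical Processes}. Springer.

Vershynin, R. (2018). \textit{High-Dimensional Probability}. Cambridge University Press.

Wang, X., Parast, L., Tian, L., and Cai, T. (2025). Towards optimal use of surrogate markers to improve power. \textit{Statistica Sinica} 35, 1091--1109.

Wang, Y. and Taylor, J. M. G. (2002). A measure of the proportion of treatment effect explained by a surrogate marker. \textit{Biometrics} 58, 803--812.

Yin, Y., Liu, L., Geng, Z., and Luo, P. (2020). Novel criteria to exclude the surrogate paradox and their optimalities. \textit{Scandinavian Journal of Statistics} 47, 84--103.
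\par}

\section*{Appendix A}

Here we prove Theorem \ref{bounds} and inequality (\ref{lip}). Call $\nu$ \emph{admissible} if it is nondecreasing in $s$ and $\nu_0\le\nu\le1$. For each $v$, let
\[
\calk=\{(F_0(\nu-\nu_0),\,F_1(\nu-\nu_0)):\nu\text{ admissible}\}.
\]
If $\nu_1$ yields the point $(x,y)$, then $\Delta_S=x$ and $\Delta=\theta+y$. The set $\calk$ is convex and contains $(0,0)$. It also contains the point $(\bar x,\bar y)$ given by $\nu\equiv1$, at which $y$ is largest and $\bar x=\theta+\bar y$. By (C2), $\theta=\int_0^1(F_1-F_0)(A_t)\,dt\ge0$.

\begin{lemma}\label{closed}
Let $\nu^1,\nu^2,\ldots$ be admissible functions of $(s,v)$, and let $\mu$ be a finite measure. Some admissible $\nu$ is the $\mu$-almost everywhere limit of a sequence whose $j$th term is a convex combination of $\nu^j,\nu^{j+1},\ldots$. In particular, $\calk$ is compact.
\end{lemma}

\begin{proof}
A subsequence converges weakly in $L^2(\mu)$. By Mazur's lemma, convex combinations of its tails converge in norm, and hence almost everywhere along a further subsequence. Their pointwise upper limit is admissible. Fixing $v$ and taking $\mu=F_0+F_1$ shows that $\calk$ is closed.
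\end{proof}

\begin{lemma}\label{support}
For $q\ge0$, we have $J_-(q)=\max_{\calk}(qx-y)$ and $J_+(q)=\max_{\calk}(y-qx)$.
\end{lemma}

\begin{proof}
Let $\mu=\pm(F_1-qF_0)$, and let $b(t)$ be the supremum of $\mu(A)$ over upper sets $A\supseteq A_t$. The function $b$ is bounded and nondecreasing. For admissible $\nu$,
\[
\mu\nu=\int_0^1\mu\{\nu>t\}\,dt\le\int_0^1b(t)\,dt .
\]
Conversely, for $k=0,\ldots,N-1$ choose an upper set $A^k\supseteq A_{k/N}$ with $\mu(A^k)\ge b(k/N)-1/N$. The function $\nu=N^{-1}\sum_k1_{A^k}$ is admissible, because $\nu\ge\lceil N\nu_0\rceil/N$. It satisfies
\[
\mu\nu\ge N^{-1}\sum_kb(k/N)-1/N\longrightarrow\int_0^1b(t)\,dt .
\]
Subtracting $\mu\nu_0=\int_0^1\mu(A_t)\,dt$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
\textit{Step 1: one stratum.} Condition (C5) reads
\begin{equation}\label{cone}
(1-r_+)(\theta+y)\le x\le(1-r_-)(\theta+y).\tag{A.1}
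\end{equation}
First minimize $\theta+y$ over $\calk$ subject only to the left inequality, which $(\bar x,\bar y)$ satisfies. Move a minimizer along the segment toward $(0,0)$, where the reverse weak inequality holds. Since $y$ does not increase, some minimizer has $x=(1-r_+)(\theta+y)$. This point also satisfies the right inequality.

Next maximize $\theta+y$ subject only to the right inequality, which $(0,0)$ satisfies. Moving a maximizer toward $(\bar x,\bar y)$ gives, in the same way, a maximizer with $x=(1-r_-)(\theta+y)$. This point also satisfies the left inequality. The two relaxed problems therefore give the extreme values of $\Delta$ under (\ref{cone}).

For $\lambda\ge0$ and $q=\lambda/\{1+\lambda(1-r)\}$, the Lagrangian is
\[
\theta+y+\lambda\{(1-r)(\theta+y)-x\}=\frac{\theta+y-qx}{1-q(1-r)} .
\]
As $\lambda$ varies, $q$ ranges over all $q\ge0$ with $q(1-r)<1$. The left side is affine in $\lambda$ and in $(x,y)$, and $\calk$ is compact and convex. We may therefore exchange the two optimizations (Sion, 1958).

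By Lemma \ref{support} with $r=r_-$, the maximum is $U$. With $r=r_+$, the minimum is the supremum of $\{\theta-J_-(q)\}/\{1-q(1-r_+)\}$. For $q\ge1$ we have $J_-(q)\ge\bar x-\bar y=\theta$, so such $q$ give nonpositive values, whereas $q=0$ gives $\theta\ge0$. Hence the minimum is $L$. We have shown that $L\le\Delta\le U$ and that
\begin{equation}\label{targets}
\big((1-r_+)L,\ L-\theta\big)\in\calk,\qquad \big((1-r_-)U,\ U-\theta\big)\in\calk .\tag{A.2}
\end{equation}

\textit{Step 2: all strata together.} Let $\mathcal D$ be the countable family of finite averages of indicators of finite unions of orthants $\{s\ge a\}$ with rational $a$. For every $v$, the functions $\max(\phi,\nu_0)$ with $\phi\in\mathcal D$ are dense among admissible functions in $L^1(F_0+F_1)$.

To see this, note that an admissible function is a uniform limit of averages of indicators of upper sets. Each upper set contains a compact set $K$ of nearly the same measure, and hence contains $K+[0,\infty)^d$. The latter set is the decreasing intersection of the finite unions of orthants obtained by rounding $K$ down to the grids $2^{-j}\mathbb Z^d$. Finally, taking the maximum with $\nu_0$ does not increase the distance to an admissible function.

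It follows that $J_\pm(q)$ are measurable in $v$. They are continuous in $q$, so $L$ and $U$ are measurable too. Enumerate $\mathcal D$. For each $j$ and $v$, choose the first $\phi$ for which $\max(\phi,\nu_0)$ yields a point within $1/j$ of the first point in (\ref{targets}). This defines a jointly measurable admissible function $\nu^j$. Apply Lemma \ref{closed}, with $\mu$ the sum of the two arms' distributions of $(S,V)$ on $\Omega$. By dominated convergence, the limit attains the first point in (\ref{targets}) for almost every $v$. The second point is attained in the same way.

Convex combinations of these two functions are admissible, satisfy (\ref{cone}), and give every value in $[\Delta_L,\Delta_U]$. Given such a function $\nu_1$, keep the observed variables unchanged. For patients in $\Omega$, draw $Y^{(g)}$ as a Bernoulli variable with mean $\nu_g(S^{(g)},V)$. This produces a distribution with the required properties and proves (a).

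\textit{Step 3: the remaining parts.} We have $L\ge\theta$ because $y\ge0$ on $\calk$. If $r_+=1$, the point $(0,0)$ satisfies (\ref{cone}), so $L=\theta$. Conversely, suppose that $L=\theta$ and $F_0\ll F_1$. The first point in (\ref{targets}) has $y=0$, hence $x=0$, and so $(1-r_+)\theta=0$. This proves (b).

If $\Delta_B=0$, then $0\le\Delta_P\le\Delta_B$ gives $\Delta_P=0$. If $\Delta_P=0$, then $\Delta_C=0$ and $\theta=0$ almost everywhere. By (C2) and Strassen (1965), there is a coupling $S'\le S''$ with marginals $F_0$ and $F_1$. The nonnegative variable $\nu_0(S'')-\nu_0(S')$ has mean zero, so strict monotonicity gives $F_1=F_0$. Then $0\le\Delta=\Delta_S\le(1-r_-)\Delta$, and so $\Delta=0$. This proves (c).

For (d), we have $R\Delta=(F_1-F_0)\nu_1\le\chi$ by the Cauchy--Schwarz inequality. Since $0\le\nu_1-\nu_0\le1$, the same inequality gives
\[
|R\Delta-\theta|=|(F_1-F_0)(\nu_1-\nu_0)|\le\chi\Delta_S^{1/2}\le\chi(\chi/R)^{1/2}.
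\]
Divide by $R$, and recall that $L$ and $U$ are attained values of $\Delta$.
\end{proof}

\begin{proof}[Proof of (\ref{lip})]
By Lemma \ref{support}, the numerator of $L$ in (\ref{LU}) is
\[
\min_{\nu\text{ admissible}}(F_1-qF_0)\nu-(1-q)F_0\nu_0\ \in[-1,1].
\]
Replacing $\nu_0$ by $\widehat\nu_0$ changes the minimum by at most $F_1|\widehat\nu_0-\nu_0|$, as is seen by replacing $\nu$ by $\max(\nu,\widehat\nu_0)$ and conversely. It changes the last term by at most $F_0|\widehat\nu_0-\nu_0|$. Replacing $F_g$ by $\widehat F_g$ then changes the expression by at most $d_0+d_1$, because all functions involved are nondecreasing with values in $[0,1]$. The two denominators are at least $\kappa$ and differ by at most $|\widehat r_+-r_+|$.
\end{proof}

\section*{Appendix B}

Here we prove Theorem \ref{test}.

\begin{proof}[Proof of (a)]
As in Step 3 of Appendix A, $\Delta_B=0$ implies that $\Delta_C=0$ and $F_1=F_0$ almost everywhere. This uses neither (C4) nor (C5). Hence $G$ is independent of $(V,\delta S)$. Given the pairs $(V_i,\delta_iS_i)$ and the function $\widehat f$, the $G_i$ are therefore independent Bernoulli$(p)$ variables. It follows that $P(M_j>c_j)\le1/n$ for $j=1,2$.

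Given $\widehat f$ and $\widehat m$, the summands of $\widehat\Delta$ are bounded, independent and identically distributed, with mean $\Delta_C+E\{\delta(F_1-F_0)\widehat f\}=0$. The Berry--Esseen theorem and the consistency of the sample variance give $P(\calt>z_\alpha)\to\alpha$.
\end{proof}

\begin{proof}[Proof of (b)]
We first bound the critical values. Write $\rho_n=1/\log n$. When the $G_i$ are redrawn, Hoeffding's inequality shows that $H$ has sub-Gaussian increments with respect to $\|\cdot\|_n$, with a constant depending only on $p$. We use the tail form of Dudley's bound (Vershynin, 2018, Theorem 8.1.6). For an index set $T$ containing the zero function, it states that with probability at least $1-2e^{-t^2}$,
\[
\sup_{h\in T}|H(h)|\le C\left\{\int_0^{\mathrm{diam}\,T}\sqrt{\log N(u,T,\|\cdot\|_n)}\,du+t\,\mathrm{diam}\,T\right\}.
\]
Adjoin zero to the index sets of $M_1$ and $M_2$, and take $t^2=\log(2n)$. By (D1), for every data set,
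\begin{equation}\label{crit}
c_1\le C\{\rho_n^{1-\gamma/2}+\rho_n\sqrt{\log n}\}=o(1),\qquad c_2\le C\sqrt{\log n}.\tag{B.1}
\end{equation}
Let $\Delta_\Omega=E\{\delta\Delta(V)\}$. By passing to subsequences, it suffices to treat two cases.

\textit{Case 1: $\sqrt n\,\Delta_\Omega>\log n$.} By (\ref{key}), $H(f_1)$ has mean at least $\sqrt n\,\Delta_\Omega$, and its variance is bounded. Since $M_2\ge|H(f_1)|$, (\ref{crit}) shows that an alarm occurs with probability tending to one. Both claims follow.

\textit{Case 2: $\sqrt n\,\Delta_\Omega\le\log n$.} We have $F_0(\nu_1-\nu_0)=\Delta_S\le\Delta$ and $F_1(\nu_1-\nu_0)=\Delta-\theta\le\Delta$. As $0\le\nu_1-\nu_0\le1$, it follows that
\begin{equation}\label{near}
E\{\delta(f_1-f_0)^2\}\le\Delta_\Omega/\kappa^2=o(\rho_n^2).\tag{B.2}
\end{equation}
By (D2) and Markov's inequality, $\|f_1-\widehat f\|_n\le\rho_n$ with probability tending to one. On this event, either an alarm occurs or $|H(f_1-\widehat f)|\le c_1$.

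Now define
\[
\widetilde\Delta=n^{-1}\sum_i\xi_i\{Z_i(f_1)-m(W_i)\}.
\]
By (\ref{key}), $E\widetilde\Delta\ge\Delta_B$, with equality if $r_+=r_-$. The summands are bounded, and by (\ref{near}) their variance is $\sigma^2+o(1)$. Hence $N_n=\sqrt n(\widetilde\Delta-E\widetilde\Delta)/\sigma$ converges to the standard normal distribution. Moreover,
\[
\sqrt n(\widehat\Delta-\widetilde\Delta)=-H(f_1-\widehat f)-n^{-1/2}\sum_i\xi_i(\widehat m-m)(W_i).
\]
Given $\widehat m$, the last term has mean zero and variance $o_p(1)$. Also $\widehat\sigma/\sigma\to1$ in probability, by (D2) and Chebyshev's inequality.

Thus there is a sequence $\eta_n\to0$ such that, with probability tending to one, either an alarm occurs or both
\[
\left|\sqrt n(\widehat\Delta-E\widetilde\Delta)/\sigma-N_n\right|\le\eta_n\qquad\text{and}\qquad|\widehat\sigma/\sigma-1|\le\eta_n .
\]
The distribution function of $N_n$ converges uniformly to $\Phi$, and both claims follow.
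\end{proof}

\begin{proof}[Proof of (c)]
Write $Z=Z(f_0)$ and $\eta=h/(\sigma_\circ^2\sqrt n)$. For large $n$, define the distribution of the observed data by
\[
dP_n/dP^\circ=1+\eta\,\xi\{Z-m(W)\}.
\]
This leaves the distribution of $(W,G)$ unchanged. For every bounded function $a$ of $(W,\delta S,(1-\delta)Y)$,
\begin{equation}\label{tilt}
E_n(a\mid G=1)-E_n(a\mid G=0)=\frac{\eta}{p(1-p)}\,E^\circ\cov^\circ(a,Z\mid W).\tag{B.3}
\end{equation}
Two nondecreasing functions of one real variable have nonnegative covariance. Taking $a=1\{V=v,\,S\in A\}$ for an upper set $A$ therefore gives (C2), and taking $a=(1-\delta)Y$ gives (C7). Taking $a=Z$ gives
\[
\Delta_C+E(\delta\theta/r_-)=\eta\sigma_\circ^2=h/\sqrt n .
\]

It remains to specify the unmeasured outcomes. In each stratum, with $\bar x=1-F_0\nu_0$, set
\[
\nu_1=(1-\omega)\nu_0+\omega,\qquad \omega=\frac{(1-r_-)\theta}{r_-\bar x+(1-r_-)\theta},
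\]
and take $\omega=0$ if $\theta=0$. This $\nu_1$ is admissible. Direct substitution gives $\Delta_S=(1-r_-)\Delta$ and $\Delta=(1-\omega)\theta/r_-$, so (C5) holds. Draw the unmeasured outcomes as in Appendix A.

In any stratum with $\theta>0$, the function $\nu_0$ is not almost surely equal to one, so $\bar x$ has a positive limit. Since $\theta=O(\eta)$, we get $\omega\to0$ and hence $\sqrt n\,\Delta_B\to h$. Also $\sigma\to\sigma_\circ$, because $P_n\to P^\circ$ in total variation.

The score $\xi(Z-m)$ is bounded, with mean zero and variance $\sigma_\circ^2$ under $P^\circ$. By Taylor expansion, the log likelihood ratio of the $n$ observations converges under $P^\circ$ to $N(-\tau^2/2,\tau^2)$, where $\tau=h/\sigma_\circ$. By Le Cam's third lemma, it converges under $P_n$ to $N(\tau^2/2,\tau^2)$. The Neyman--Pearson lemma now bounds the limiting power by $\Phi(\tau-z_\alpha)$. Study A has the same distribution under both hypotheses, and $o(n)$ additional Study B patients do not change these limits.
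\end{proof}

\section*{Appendix C}

Here we prove Proposition \ref{failure} and Theorem \ref{limit}, using one construction for both. Let $X^{(0)}$ be uniform on $[0,1]$. For $a>0$ and small $\epsilon$, let $X^{(1)}$ have density $1/2$ on $(1-(1+2a)\epsilon,\,1-\epsilon]$, density $1+a$ on $(1-\epsilon,1]$, and density $1$ elsewhere on $[0,1]$. The difference between the two distribution functions is a nonnegative triangle. Thus $X^{(1)}$ stochastically dominates $X^{(0)}$, and the means differ by the area of the triangle,
\[
I=a(1+2a)\epsilon^2/2 .
\]
For $\Lambda\ge1$ and $0\le b\le1-1/\Lambda$, put
\begin{equation}\label{block}
S^{(g)}=b+X^{(g)}/\Lambda,\qquad \nu_0(s)=s/2,\qquad \nu_1(s)=s/2+\tfrac12\,1\{s>b+(1-\epsilon)/\Lambda\}.\tag{C.1}
\end{equation}
Then $\theta=I/(2\Lambda)$, $\Delta_S=\epsilon/2$ and $\Delta=\theta+(1+a)\epsilon/2$. The PTE equals $R$ exactly when
\[
1+a+2\theta/\epsilon=1/(1-R).
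\]
By continuity, this equation has a root $a\in(0,R/(1-R))$, and the root does not depend on $b$. With this choice, and for all $\epsilon$ below a constant depending only on $R$,
\begin{equation}\label{sizes}
\Delta=\frac{\epsilon}{2(1-R)},\qquad I\le C_R\,\epsilon^2 .\tag{C.2}
\end{equation}

\begin{proof}[Proof of Proposition \ref{failure}]
Take $\delta\equiv1$, let $W$ be independent of everything else, and use (\ref{block}) with $b=0$ and $\Lambda=1$. For Study A, use the same construction with one fixed value of $\epsilon$. Both regression functions are strictly increasing, and both surrogate densities are positive on $[0,1]$, so KP's conditions hold. The first claim is (\ref{sizes}).

The ETSI statistic is the two-sample $z$-statistic for $S/2$. The variance of $S/2$ in each arm tends to $1/48$, and $\sqrt n\,\Delta_P\to0$ when $\epsilon=o(n^{-1/4})$. The statistic therefore converges to the standard normal distribution.
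\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
(a) Fix $v$, and let $D(s)=F_0([0,s])-F_1([0,s])$, which is nonnegative by (C2). Since $\nu_1$ is nondecreasing with values in $[0,1]$,
\[
R\Delta=(F_1-F_0)\nu_1\le\sup_sD(s).
\]
The density bound gives $D(t)\le\Lambda t$, and $D(s)\ge D(t)-\Lambda(t-s)$ for $s\le t$. Hence $\int_0^1D(s)\,ds\ge(\sup D)^2/(2\Lambda)$. Averaging over $V$ and applying Jensen's inequality,
\[
E(\xi S)\ge R^2\Delta_B^2/(2\Lambda).
\]
Under $H_0$ we have $F_1=F_0$, so $E(\xi S)=0$. In all cases, $\var(\xi S)\le1/\{p(1-p)\}$. Reject when $n^{-1}\sum_i\xi_iS_i>\{\alpha np(1-p)\}^{-1/2}$. Chebyshev's inequality gives both the level and the power.

(b) We construct two priors. Divide $[0,1]$ into $N$ equal cells for $W$, and treat the cells independently. With probability $1/2$ a cell is inactive, meaning that $S$ is uniform on $[0,1]$ in both arms and $\nu_1=\nu_0$. Otherwise the cell is active, and draws a location $b$ from the symmetric triangular density $\varphi$ on $[0,1/2]$. This density is $16$-Lipschitz on $\mathbb R$.

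Under the alternative prior, an active cell follows (\ref{block}). Under the null prior, it has $S$ distributed as $b+X^{(0)}/\Lambda$ in both arms, and $\nu_1=\nu_0$. Every distribution drawn from either prior belongs to the model.

With probability at least $1-n^2/N$, no two patients share a cell. On this event, given the $(W_i,G_i)$, the $S_i$ are independent under each prior mixture. Under the alternative prior, their density in arm $g$ is
\[
k_g(s)=\tfrac12+\tfrac12E\varphi(s-X^{(g)}/\Lambda),\qquad s\in[0,1].
\]
Under the null prior, it is $k_0$ in both arms. The monotone coupling has $E|X^{(1)}-X^{(0)}|=I$, so $|k_1-k_0|\le8I/\Lambda$. Since $k_0\ge1/2$, the chi-square divergence of $k_1$ from $k_0$ is at most $128I^2/\Lambda^2$. The total variation distance between the two mixtures is therefore at most
\[
n^2/N+\tfrac12\{\exp(128\,nI^2/\Lambda^2)-1\}^{1/2}.
\]

Take $\epsilon=c'\min\{1,(\Lambda^2/n)^{1/4}\}$. By (\ref{sizes}), the second term is less than $(1-\alpha-\beta)/2$ when $c'$ is small enough. Now let $N\to\infty$. With probability tending to one, at least a third of the cells are active, and then $\Delta_B\ge\epsilon/\{6(1-R)\}$ under the alternative prior. A test with power $1-\beta$ against all such distributions would have average power at least $1-\beta-o(1)$. If it also had level $\alpha$, its average power would be at most $\alpha+(1-\alpha-\beta)/2+o(1)$, which is smaller. This proves (b) with $c=c'/\{6(1-R)\}$.
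\end{proof}

\end{document}
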